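# Beyond compactness and dichotomy: bounded open optimal shapes for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the compactness–dichotomy alternative of Parini and Salort by a complete decomposition of the resolvents, with a sharp remainder. Every monotone lower semicontinuous function of the first $k$ fractional Dirichlet eigenvalues is minimized, at fixed volume, by at most $k$ bounded sets at infinite mutual distance. These sets can be taken open when $(N,s)\ne(1,\frac12)$. For sums, products and similar functions of the eigenvalues, dichotomy does not occur. Finally, we answer a question of Parini and Salort: an optimal shape and dichotomy can coexist.

## 1. Introduction

Fix $N\ge1$ and $s\in(0,1)$, and put $\theta=2s/N$. The form of $(-\Delta)^s$ is
$$\mathcal E(u,v)=\frac12\iint (u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy,\qquad K(z)=C_{N,s}|z|^{-N-2s},$$
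and $\mathcal E(u)=\mathcal E(u,u)$.

A *set* means an $s$-quasi-open subset of $\mathbb R^N$ of finite measure, identified up to zero $H^s$-capacity. The space $H^s_0(\Omega)$ consists of the functions in $H^s(\mathbb R^N)$ that vanish quasi-everywhere (q.e.) outside $\Omega$. We write $A_\Omega$ for the associated operator, $R_\Omega$ for its inverse extended by zero to $L^2(\mathbb R^N)$, and $\lambda_j(\Omega)$ for its eigenvalues. Let $\ell$ be the first eigenvalue of the ball of unit measure.

Call $F:\{0<x_1\le\dots\le x_k\}\to(-\infty,\infty]$ *admissible* if it is lower semicontinuous and nondecreasing for the componentwise order. We study
$$\inf\{F(\lambda_1(\Omega),\dots,\lambda_k(\Omega)):|\Omega|=1\}.\tag{P}$$

### Previous results

- Brasco and Parini [BP] showed that $\lambda_2$ has no minimizer. Two equal receding balls form a minimizing sequence.
- Parini and Salort [PS], following Bucur [B1], proved that a sequence of sets of bounded measure has a subsequence that is either weakly $\gamma$-convergent after translations, or close in resolvent norm to a union of two receding parts. For (P) their alternative is existence or *dichotomy*: a minimizing sequence made of two receding parts of non-vanishing measure. They ask whether the two cases are mutually exclusive.
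- Inside a bounded box, minimizers exist [FRS]. For $\lambda_1+\dots+\lambda_k$ in a box, Tortone [T] proved openness and regularity.
- For $F=\lambda_k$, Zahl [Z] obtains a bounded open minimizer in $k$ disjoint copies of $\mathbb R^N$, with one $C^{0,s}$ eigenfunction. His Dirichlet condition is imposed almost everywhere. He conjectures that $k$ equal balls are optimal.
- For the classical Laplacian, existence is due to Bucur [B2] and Mazzoleni–Pratelli [MP]. Openness is known for $F$ bi-Lipschitz in every variable [BMPV], and is recorded as unknown for $\lambda_k$ in [KL].

### New results

As in [Z], we allow parts at infinite distance. A *configuration* $\boldsymbol\Omega=(\Omega^i)$ is an at most countable family of sets of positive measure, called its *pieces*, with $|\boldsymbol\Omega|=\sum|\Omega^i|<\infty$. Its eigenvalues are those of $\bigoplus A_{\Omega^i}$, and are $+\infty$ for the empty family. A set, connected or not, is a configuration with one piece.

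**Theorem 1 (complete decomposition).** Let $|\Omega_n|\le1$. After passing to a subsequence, there are a configuration $\boldsymbol\Omega=(\Omega^1,\Omega^2,\dots)$, points $y^i_n$ with $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, and compact operators $0\le T^i\le R_{\Omega^i}$, such that for every $m\ge0$
$$\limsup_{n\to\infty}\Big\|R_{\Omega_n}-\sum_{i\le m}\tau_n^iT^i\tau_n^{i*}\Big\|\le\frac1{\ell\,(m+1)^{\theta}},\qquad \tau^i_nf=f(\cdot-y_n^i).$$
Moreover $|\Omega^i\setminus(\Omega_n-y_n^i)|\to0$ and $|\boldsymbol\Omega|\le\liminf|\Omega_n|$. The numbers $1/\lambda_j(\Omega_n)$ converge to the $j$-th eigenvalue of $\bigoplus T^i$, so $\lambda_j(\boldsymbol\Omega)\le\lim\lambda_j(\Omega_n)$.

The bound is attained by $m+1$ equal receding balls.

Call a nonempty configuration $\boldsymbol\Omega$ *$k$-minimal* if no configuration of smaller volume has $\lambda_j\le\lambda_j(\boldsymbol\Omega)$ for all $j\le k$. By scaling, this means that
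$$\text{every }\boldsymbol D\neq\emptyset\text{ satisfies }\ |\boldsymbol D|^\theta\lambda_j(\boldsymbol D)\ge|\boldsymbol\Omega|^\theta\lambda_j(\boldsymbol\Omega)\ \text{ for some }j\le k.\tag{1}$$

**Theorem 2 (main theorem).** Let $F$ be admissible.

(a) Among configurations of unit volume, $F$ attains its minimum at a $k$-minimal one. If $F$ is continuous, this minimum equals (P).

(b) A $k$-minimal configuration of unit volume has at most $k$ pieces. Each is covered by at most $M(N,s,k)$ unit balls.

(c) If $(N,s)\ne(1,\frac12)$, each such piece is contained in an open set of the same measure. Hence $F$ has a minimizing configuration made of at most $k$ **bounded open** sets.

So for continuous $F$ and $(N,s)\ne(1,\frac12)$, either (P) has a bounded open solution, or a minimizing sequence is obtained by translating apart at most $k$ fixed bounded open sets. No strict monotonicity, Lipschitz bound or simplicity of eigenvalues is assumed. We do not prove (c) for $(N,s)=(1,\frac12)$. The other theorems include that case.

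Put $S_m(x)=x_1+\dots+x_m$. Call $F$ *sum-monotone* if $F(x)\le F(y)$ whenever $S_m(x)\le S_m(y)$ for all $m\le k$. Call it *strictly* sum-monotone if, in addition, $F(x)<F(y)$ when all these inequalities are strict. By Abel summation, strict examples are:

- $\sum a_jx_j$ with $a_1\ge\dots\ge a_k\ge0$ and $a_1>0$;
- $\sum\varphi(x_j)$ with $\varphi$ concave and strictly increasing, and hence $x_1\cdots x_k$.

**Theorem 3 (existence in $\mathbb R^N$).** If $F$ is lower semicontinuous and sum-monotone, then (P) is attained by an open set of diameter at most $D(N,s,k)$, all of whose eigenfunctions lie in $C^{0,s}(\mathbb R^N)$. In the strict case every minimizer has these properties, and every minimizing sequence converges in measure to a minimizer, up to translations and a subsequence.

**Theorem 4 (the question of Parini and Salort).** Let $F=t\lambda_1+(1-t)\lambda_2$ with $t\in[0,1]$. There is $t_*=t_*(N,s)\in(0,\frac12)$ such that (P) has a solution if and only if $t\ge t_*$, and dichotomy occurs if and only if $t\le t_*$. At $t=t_*$ both occur.

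**Corollary 5.** Suppose that $N\in\{2,3\}$ and $s$ is close to $1$, or that $N$ is large and $s$ is arbitrary. Then Zahl's conjecture fails for all large $k$, and for some $k\ge3$ the eigenvalue $\lambda_k$ has a bounded open minimizer in $\mathbb R^N$.

*Remark on scope.* Theorem 1.3 in the arXiv version of [PS] is phrased for abstract monotone, translation-invariant, $\gamma$-lower semicontinuous functionals. Some further restriction is needed there. Let $D_n$ be bounded connected open sets of unit measure, each containing two balls of a fixed radius at distance $n$. Put
$$J(\Omega)=\inf\big(\{1\}\cup\{1/n:\Omega\text{ contains a translate of }D_n\}\big).$$
This is $\gamma$-lower semicontinuous, because tightness of the torsion functions bounds $n$ and the translations. It admits neither a minimizer nor dichotomy. We therefore treat spectral functionals, the application given in [PS].

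## 2. Preliminaries

Unlabelled function norms are $L^2$ norms. For a set $\Omega$, let $u_j$ be orthonormal eigenfunctions with $u_1\ge0$, let $E_j=\operatorname{span}(u_1,\dots,u_j)$, and let $w_\Omega=R_\Omega1_\Omega$. We use these standard facts [AH, BP, FOT, FRS, PS].

- The Faber–Krahn inequality $\mathcal E(u)\ge\ell\,|\{u\ne0\}|^{-\theta}\|u\|^2$ holds, and $R_\Omega$ is compact.
- If $D\subset\Omega$ and $f\ge0$, then $0\le R_Df\le R_\Omega f$.
- The function $w_\Omega$ is bounded, $\Omega=\{w_\Omega>0\}$ q.e., and $w_{B_r}=c(r^2-|x|^2)_+^s$.
- We have $\|u_j\|_\infty\le C\lambda_j^{N/4s}$, and therefore $|u_j|\le C_jw_\Omega$.
- Quasi-open null sets have zero capacity. Quasi-every point is a Lebesgue point of a quasi-continuous $H^s$ function.

For bounded Lipschitz $\eta$, expanding the square gives
$$\mathcal E(\eta u)=\mathcal E(u,\eta^2u)+\Gamma_\eta(u),\qquad\Gamma_\eta(u)=\frac12\iint(\eta(x)-\eta(y))^2u(x)u(y)K(x-y).\tag{2}$$
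If $0\le\eta\le1$ and $\operatorname{Lip}\eta\le1/h$, then
$$\sup_x\int(\eta(x)-\eta(y))^2K(x-y)\,dy\le Ch^{-2s},\qquad|\Gamma_\eta(u)|\le Ch^{-2s}\|u\|^2.\tag{3}$$
Apply the Hölder and Sobolev inequalities on each unit lattice cube $Q$ and sum. For some $\kappa>0$ and all measurable $Y$, this gives
$$\|u\|_{L^2(Y)}\le C\sup_Q|Y\cap Q|^{\kappa}\,\|u\|_{H^s}.\tag{4}$$

## 3. Decomposition and existence

### Proof of Theorem 1

*Centres.* Choose distinct lattice cubes $Q_n^1,Q_n^2,\dots$ successively, each maximizing $|\Omega_n\cap Q|$ among the remaining cubes. Along a diagonal subsequence, each distance $\operatorname{dist}(Q_n^a,Q_n^b)$ is bounded or tends to infinity. Boundedness is an equivalence relation on the indices. Order the classes by their least element, and let $y_n^i$ be the centre of the first cube of class $i$.

Given $m$, for large $R$ the balls $B_R(y_n^i)$, $i\le m$, cover $Q_n^1,\dots,Q_n^m$. Every other cube has $|\Omega_n\cap Q|\le1/m$.

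*Profiles.* For $g\in L^2$, the functions $v_n=R_{\Omega_n-y_n^i}\,g$ are bounded in $H^s$. Let $\eta$ be a cutoff vanishing on $B_R$ and equal to $1$ outside $B_{2R}$. By (2) and (3),
$$\ell\|\eta v_n\|^2\le\|\eta g\|\|v_n\|+CR^{-2s}\|v_n\|^2.$$
So $(v_n)$ is precompact in $L^2$. Fix a dense sequence $(g_l)$ in $L^2$. By diagonal extraction, $R_{\Omega_n-y_n^i}\to T^i\ge0$ strongly, with almost everywhere convergence on each $g_l$.

The set $\Omega^i=\bigcup_l\{T^ig_l\ne0\}$ is quasi-open, and $1_{\Omega^i}\le\liminf1_{\Omega_n-y_n^i}$ a.e. This gives the assertions on measures, since the centres diverge.

For $g=g_l$, the function $v=T^ig$ lies in $H_0^s(\Omega^i)$, and $\mathcal E(v)\le\liminf\mathcal E(v_n)=\langle g,v\rangle$. Therefore
$$\langle g,R_{\Omega^i}g\rangle\ge2\langle g,v\rangle-\mathcal E(v)\ge\langle g,T^ig\rangle .$$
Thus $T^i\le R_{\Omega^i}$. In particular $T^i$ is compact and $\|T^i\|\le|\Omega^i|^\theta/\ell$.

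*Remainder.* Let $\|f_n\|\le1$. Along a subsequence, $\tau_n^{i*}f_n\rightharpoonup f^i$. By self-adjointness and strong convergence, $\tau_n^{i*}R_{\Omega_n}f_n\to T^if^i$ weakly, and hence in $L^2_{\rm loc}$ by the $H^s$ bound. By compactness, $T^i\tau_n^{i*}f_n\to T^if^i$ in $L^2$. Outside $\bigcup_{i\le m}B_R(y_n^i)$, the norm of $R_{\Omega_n}f_n$ is at most $Cm^{-\kappa}$ by (4). Letting $R\to\infty$, we obtain
$$\limsup_n\Big\|R_{\Omega_n}-\sum_{i\le m}\tau_n^iT^i\tau_n^{i*}\Big\|\le Cm^{-\kappa}.$$

Each $T^i$ is the norm limit of $1_{B_R}T^i1_{B_R}$. So for finite $I$, the norm and ordered eigenvalues of $\sum_{i\in I}\tau_n^iT^i\tau_n^{i*}$ converge to those of $\bigoplus_{i\in I}T^i$. Letting $m\to\infty$ above gives the convergence of the eigenvalues, and also
$$\limsup_n\Big\|R_{\Omega_n}-\sum_{i\in I}\tau_n^iT^i\tau_n^{i*}\Big\|\le\sup_{i\notin I}\|T^i\|.$$
Discard the null sets $\Omega^i$ and order the others by decreasing measure. Then $|\Omega^i|\le1/i$, and the stated bound follows. ∎

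*Recovering [PS, Theorem 1.2].* If at most one $T^i$ is nonzero, the translated resolvents converge in norm to a compact operator, so the torsion functions are precompact.

If $T^i,T^j\ne0$ with $i\ne j$, choose $r_n\to\infty$ with $r_n=o(|y_n^i-y_n^j|)$ and $|\Omega_n\cap\{r_n<|x-y_n^i|<4r_n\}|\to0$. Remove $\{2r_n\le|x-y_n^i|\le3r_n\}$ to get $\widetilde\Omega_n$, and let $\eta$ be a cutoff between the two annuli. By (2)–(4),
$$0\le\langle f,(R_{\Omega_n}-R_{\widetilde\Omega_n})f\rangle\le\mathcal E(\eta R_{\Omega_n}f)=o(1)\|f\|^2.$$

### Proof of Theorem 2(a)

The first $k$ eigenvalues of a configuration can be approximated by those of a set of no larger measure. Keep the pieces that carry these eigenvalues, intersect them with large balls, and place them at large mutual distance $d$. The cross terms in $\mathcal E$ are $O(d^{-N-2s})$. This shows that the two infima agree for continuous $F$. With Theorem 1 it also gives:

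**(C)** A sequence of configurations of bounded volume has a subsequence for which some configuration $\boldsymbol\Omega$ satisfies $|\boldsymbol\Omega|\le\liminf|\boldsymbol\Omega_n|$ and $\lambda_j(\boldsymbol\Omega)\le\lim\lambda_j(\boldsymbol\Omega_n)$ for $j\le k$.

Apply (C) to a minimizing sequence. If $\boldsymbol\Omega$ is empty, all the limits are infinite, and we replace $\boldsymbol\Omega$ by a ball of unit measure. Write $\lambda=(\lambda_1,\dots,\lambda_k)$ and $a=\lambda(\boldsymbol\Omega)$. The componentwise minima $\min(a,\lambda(\boldsymbol\Omega_n))$ tend to $a$, so $F(a)\le\liminf F(\lambda(\boldsymbol\Omega_n))$.

By (C) again, some configuration has least volume subject to $\lambda\le a$. Its dilate of unit volume is a $k$-minimal minimizer. ∎

## 4. Boundedness: proof of Theorem 2(b)

A $k$-minimal configuration has at most $k$ pieces, since otherwise one could be discarded. Each piece is itself $k$-minimal, since otherwise it could be replaced. By scaling, it suffices to treat a $k$-minimal set $\Omega$ with $|\Omega|=1$. Constants in this section depend only on $N,s,k$.

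*A bound for $\lambda_k$.* Comparison with a ball in (1) gives $\lambda_1\le C$. We use Kröger's averaging idea. The functions $\phi_\xi=e^{i\xi\cdot x}u_1$ satisfy $\mathcal E(\phi_\xi)\le2(\lambda_1+|\xi|^{2s})$. By Plancherel,
$$\int\sum_{j<k}|\langle\phi_\xi,u_j\rangle|^2\,d\xi\le(2\pi)^Nk\|u_1\|_\infty^2\le C.$$
So the integrand is at most $1/2$ for some $|\xi|\le C$, and then $\lambda_k/2\le\mathcal E(\phi_\xi)\le C$.

*Inner perturbations.* The idea of using these comes from [B2]. For balls with any fixed centre, put
$$a(r)=\int_{B_r}\sum_{j\le k}|u_j|,\qquad b(r)=|\Omega\cap B_r|.$$
Let $0<r<r+h\le2$. Let $\eta$ be a $1/h$-Lipschitz cutoff equal to $1$ on $\overline B_r$ and $0$ outside $B_{r+h}$. For unit $u\in E_k$, both $u$ and $A_\Omega u$ are bounded by $C$. So (2) and the first estimate in (3) give
$$\mathcal E(\eta u)+|\mathcal E(u,\eta u)|+\int\eta u^2\le Ch^{-2s}a(r+h).$$
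If $a(2)$ is small, the test spaces $(1-\eta)E_j$ show that
$$\lambda_j(\Omega\setminus\overline B_r)\le\lambda_j(\Omega)+Ch^{-2s}a(r+h)\qquad(j\le k).$$
Then (1) yields $b(r)\le Ch^{-2s}a(r+h)$.

By Cauchy–Schwarz and Faber–Krahn, for $r+2h\le2$,
$$a(r)\le Cb(r+h)^{(1+\theta)/2}\sum_j\mathcal E(\eta u_j)^{1/2}\le C\big(h^{-2s}a(r+2h)\big)^{1+\theta/2}.$$
With $r_l=1+2^{-l}$ this reads $a(r_{l+1})\le C^{l+1}a(r_l)^{1+\theta/2}$. De Giorgi's iteration gives $a(1)=0$ if $a(2)$ is small, and then $b(r)=0$ for $r<1$. Since $a(2)\le Cb(2)$, there is $\varepsilon_*>0$ such that
$$|\Omega\cap B_2(x)|\le\varepsilon_*\quad\Longrightarrow\quad|\Omega\cap B_1(x)|=0.\tag{5}$$
Cover $\mathbb R^N$ by unit balls whose doubles have bounded overlap. At most $C/\varepsilon_*$ of them meet $\Omega$ in positive measure. The others meet it in zero capacity. ∎

## 5. Openness: proof of Theorem 2(c)

If $N<2s$, quasi-open sets are open. So assume $N>2s$, that is, $\theta<1$. Let $\Omega$ be a $k$-minimal set, let $w=w_\Omega$, and put
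$$O=\{x:|B_r(x)\setminus\Omega|=0\text{ for some }r>0\}.$$
This set is open and $|O\setminus\Omega|=0$. Call $x_0\notin O$ *bad* if it is a Lebesgue point of $w$ with positive value. Quasi-every point of $\Omega\setminus O$ is bad, and points have zero capacity. It therefore suffices to prove the following.

**Proposition 6.** There are at most $k(k+1)+1$ bad points.

We will find a small, nearly isolated hole of $\Omega$ near each bad point. Dilating such a hole is an unstable variation. Too many independent unstable variations contradict (1).

### The extension

On $\{X=(x,t):t>0\}$ let $d\mu=c_st^{1-2s}dX$. Let $\mathbb B_r(y)$ be the upper half-ball over $B_r(y)$. Function spaces on half-balls are taken with respect to $\mu$, and $\|\Psi\|_{y,r}^2$ is the $\mu$-average of $\Psi^2$ over $\mathbb B_r(y)$.

Write $U,W,Z$ for the Caffarelli–Silvestre extensions [CS] of $u,w,z$. They are convolutions with a probability kernel $t^{-N}P(x/t)$. We use three standard facts.

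- We have $\int|\nabla U|^2d\mu=\mathcal E(u)$, and $U$ minimizes this energy for its trace. Also $\int\nabla U\cdot\nabla\Psi\,d\mu=\mathcal E(u,\psi)$ for $\Psi\in H^1$ with bounded support and trace $\psi$.
- The Rellich, trace and Poincaré inequalities hold on half-balls. In the last one, we may subtract the mean of the trace.
- A *Neumann solution* in $\mathbb B_1$ is a function $h\in H^1$ with $\int\nabla h\cdot\nabla\Psi\,d\mu=0$ for all $\Psi$ vanishing near the curved boundary. It satisfies $\sup_{\mathbb B_{1/2}}(|h|+|\nabla h|)\le C\|h\|_{0,1}$ [STV].

For any set $D$, testing with $\eta^2Z$ gives Caccioppoli's inequality
$$\|Z\|_{H^1(\mathbb B_{1/2})}\le C(\|Z\|_{0,1}+\|A_Dz\|_\infty).\tag{6}$$

Let $\bar w(y,r)$ be the mean of $w$ on $B_r(y)$, and put
$$\nu(y,r)=\frac1{\bar w(y,r)}\Big(r^{2s-N}\int_{\mathbb B_r(y)}|\nabla W|^2d\mu\Big)^{1/2}\in(0,\infty].$$
The integral is positive because $W$ is analytic and nonconstant, so $\nu$ is continuous. By Poincaré's inequality,
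$$|B_r(y)\setminus\Omega|\le C\nu(y,r)^2r^N,\qquad\Big|\frac{\bar w(y,r/2)}{\bar w(y,r)}-1\Big|\le C\nu(y,r).\tag{7}$$

### Step 1. A concave deformation

Fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For small $|\tau|$ put
$$\Phi^R_\tau(X)=\big(1+\tau\chi(|X|/R)\big)^{1/(N-s)}X.$$
This diffeomorphism preserves $\{t=0\}$ and is the identity outside $\mathbb B_{2R}$. Define
$$Q_R(\Psi)=\frac{d^2}{d\tau^2}\Big|_{\tau=0}\int_{\mathbb B_{2R}}|\nabla(\Psi\circ(\Phi_\tau^R)^{-1})|^2d\mu .$$

After a change of variables, the integrand is a quadratic form in $\nabla\Psi$. Its coefficients are smooth in $\tau$, with bounds independent of $R$. On $\mathbb B_R$ it equals $(1+\tau)^{(N-2s)/(N-s)}|\nabla\Psi|^2$, which is strictly concave in $\tau$ where $\nabla\Psi\neq0$. On $B_R$ the $N$-dimensional Jacobian is $(1+\tau)^{N/(N-s)}$, which is strictly convex. Hence there are $c_0,C_0>0$, depending only on $N,s$, such that for all $\Psi$ and all measurable $H$,
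$$\begin{aligned}Q_R(\Psi)&\le-c_0\int_{\mathbb B_R}|\nabla\Psi|^2d\mu+C_0\int_{\mathbb B_{2R}\setminus\mathbb B_R}|\nabla\Psi|^2d\mu,\\ \frac{d^2}{d\tau^2}\Big|_{0}|\Phi_\tau^R(H\cap B_{2R})|&\ge c_0|H\cap B_R|-C_0|H\cap B_{2R}\setminus B_R|.\end{aligned}\tag{8}$$
Put $\varepsilon_0=c_0/(2C_0)$. Fix $\gamma\in(0,s/3)$ with $2^{18\gamma/\theta}<1+\varepsilon_0$, and fix $\beta\in(s,\min\{1,2s\})$.

### Step 2. Where $\nu$ is small, eigenfunctions are almost multiples of $w$

**Lemma 7.** There is $\delta_1>0$ with the following property. Suppose $\nu(y,r)\le\delta_1$ for all $r\in[\rho,r_0]$. Then for each such $r$ and each unit $u\in E_k$, there is $|c|\le C$ with $\|U-cW\|_{y,r}\le Cr^\beta$. The constant $C$ does not depend on $y,\rho,r,u$.

*Proof.* We claim that for suitable $\sigma\in(0,\frac14)$ and $\delta_1$, the condition $\nu(y,r)\le\delta_1$ implies
$$\min_c\|Z-cW\|_{y,\sigma r}\le\tfrac12\sigma^\beta\big(\|Z\|_{y,r}+\delta_1^{-1}r^{2s}\|A_\Omega z\|_\infty\big)\quad\text{for all }z\in E_k+\mathbb Rw.\tag{9}$$

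Suppose (9) fails for $\delta_1=1/n$. Rescale the half-ball to $\mathbb B_1$ and normalize the bracket to $1$. This gives functions $Z_n$ whose right-hand sides tend uniformly to $0$. The rescalings $V_n$ of $W/\bar w(y,r)$ tend to $1$ strongly in $H^1(\mathbb B_1)$. By (6), a subsequence of $Z_n$ converges to some $Z_\infty$, weakly in $H^1(\mathbb B_{1/2})$ and strongly in $L^2$.

For smooth $\phi$ supported in $\{|X|<1/2\}$, the function $\phi V_n$ is an admissible test function for $Z_n$. It tends to $\phi$ in $H^1$. So $Z_\infty$ is a Neumann solution, and
$$\lim\|Z_n-Z_\infty(0)V_n\|_{0,\sigma}\le C(N,s)\,\sigma.$$
Choosing $\sigma$ in advance with $C(N,s)\sigma<\frac12\sigma^\beta$ gives a contradiction. This proves (9).

Let $f(r)=r^{-\beta}\min_c\|U-cW\|_{y,r}$. The minimizing $c$ is bounded, because $|U|\le CW$. Applying (9) to $u-cw$ and using $\beta<2s$ gives $f(\sigma r)\le\frac12f(r)+C$ on $[\rho,r_0]$. Since $f$ is bounded on $[\sigma r_0,r_0]$, iteration finishes the proof. ∎

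By (7), we can fix $\delta\le\delta_1$ so that $\nu(y,r)\le\delta$ implies
$$|B_r(y)\setminus\Omega|\le|B_{r/8}|,\qquad2^{-\gamma}\le\frac{\bar w(y,r/2)}{\bar w(y,r)}\le2^\gamma.\tag{10}$$

### Step 3. Blow-up near a bad point

Let $x_0$ be bad, with Lebesgue value $w_0>0$. Then $W(x_0+rX)\to w_0$ boundedly and pointwise as $r\to0$. Test with $\eta W$, where $\eta$ is a smooth radial cutoff between $\mathbb B_r(x_0)$ and $\mathbb B_{2r}(x_0)$:
$$\int\eta|\nabla W|^2d\mu=\int\eta w\,dx+\frac12\int(W^2-w_0^2)\Big(\Delta\eta+\frac{1-2s}t\partial_t\eta\Big)d\mu=o(r^{N-2s}).$$
So for each $L$, we have $\nu(y,r)\to0$ as $r\to0$, uniformly for $|y-x_0|\le Lr$.

Fix $r_0$ with $\nu(y,r)<\delta$ whenever $|y-x_0|\le r\le r_0$, and put
$$\rho(y)=\sup\{r\le r_0:\nu(y,r)\ge\delta\},\qquad\sup\emptyset=0.$$
Then $\rho(y)=o(|y-x_0|)$. By (10), $\rho>0$ at density points of $\mathbb R^N\setminus\Omega$. Such points accumulate at $x_0$, since $x_0\notin O$.

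Choose $d_n\to0$ with $\rho(y)\le|y-x_0|/(2n)$ on $B_{d_n}(x_0)$. Choose $p_n\in B_{d_n/4}(x_0)$ with $\rho(p_n)>0$. Let $\Sigma_n>0$ be the supremum of $\rho(y)-|y-p_n|/n$ over $B_{d_n}(x_0)$. Pick $y_n$ where this function exceeds $\Sigma_n/2$, and put $\rho_n=\rho(y_n)$.

Then $\Sigma_n<2\rho_n$ and $|y_n-p_n|<n\rho_n\le|y_n-x_0|/2$. Hence $|y_n-x_0|<d_n/2$ and $B_{n\rho_n}(y_n)\subset B_{d_n}(x_0)$. Since $\rho(y)\le\Sigma_n+|y-p_n|/n$ there, we get
$$\rho<4\rho_n\ \text{ on }B_{n\rho_n}(y_n),\qquad\nu(y_n,\rho_n)=\delta.\tag{11}$$

Define
$$V_n(X)=\frac{W(y_n+\rho_nX)}{\bar w(y_n,\rho_n)},\qquad U_n(X)=U(y_n+\rho_nX),\qquad H_n=\frac{(\mathbb R^N\setminus\Omega)-y_n}{\rho_n}.$$
From now on $R\in\{1,2,4,\dots\}$. Let $h_R\Psi$ be the Neumann solution in $\mathbb B_R$ that agrees with $\Psi$ on the curved boundary. By (10), for large $n$ the mean of the trace of $V_n$ on $B_R$ lies in $[R^{-\gamma},R^\gamma]$. Along a subsequence, the following limits exist:
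$$e(R)=\lim\int_{\mathbb B_R}|\nabla V_n|^2d\mu,\quad g(R)=\lim\int_{\mathbb B_R}|\nabla(V_n-h_RV_n)|^2d\mu,\quad m(R)=\lim|H_n\cap B_R|.$$
They satisfy
$$e(1)=\delta^2,\qquad e(R)\le\delta^2R^{N-2s+2\gamma}\le\delta^2R^N,\qquad m(R)\le|B_{R/8}|.$$

By Lemma 7 and (6), $U_n=c_nV_n+O(\rho_n^\beta)$ in $H^1(\mathbb B_R)$ for suitable $c_n=c_n(u,R)$, uniformly for unit $u\in E_k$. This gives a **transfer principle**. If $Q,Q'$ are bounded quadratic forms on $H^1(\mathbb B_R)$ and $\limsup Q(V_n)<0$, then, uniformly in $u$,
$$\rho_n^{N-2s}Q(U_n)+\rho_n^N|Q'(U_n)|\le o(\rho_n^N).\tag{12}$$
Indeed, for large $n$,
$$Q(U_n)+\rho_n^{2s}|Q'(U_n)|\le-c\,c_n^2+C|c_n|\rho_n^\beta+C\rho_n^{2\beta}\le C\rho_n^{2\beta},$$
and $\beta>s$.

### Step 4. Filling the holes and removing a ball

We claim that
$$g(R)\le CR^{2\gamma}m(R)^{1-\theta}.\tag{13}$$
Take $a\le R/4$ with $|B_a|>m(R)$. Take a cutoff $\eta$ equal to $1$ on $\overline{\mathbb B}_a$, vanishing outside $\mathbb B_{2a}$, with $|\nabla\eta|\le2/a$. Put
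$$Q(\Psi)=\int_{\mathbb B_R}\big(|\nabla((1-\eta)h_R\Psi)|^2-|\nabla\Psi|^2\big)d\mu .$$
The equation for $h_R\Psi$ gives
$$Q(\Psi)=\int(h_R\Psi)^2|\nabla\eta|^2d\mu-\int_{\mathbb B_R}|\nabla(\Psi-h_R\Psi)|^2d\mu .$$
By Poincaré's inequality and the Neumann estimate, $|h_RV_n|\le CR^\gamma$ on $\mathbb B_{R/2}$. Thus
$$\limsup Q(V_n)\le CR^{2\gamma}a^{N-2s}-g(R).$$

Suppose the right side is negative. For $u\in E_k$, replace $U_n$ by $(1-\eta)h_RU_n$ in $\mathbb B_R$ and scale back. The resulting trace $\tilde u$ is linear in $u$ and lies in $H_0^s(\Omega'_n)$, where
$$\Omega_n'=(\Omega\cup B_{R\rho_n}(y_n))\setminus\overline B_{a\rho_n}(y_n),\qquad|\Omega'_n|\le|\Omega|-c\rho_n^N.$$
Moreover,
$$\mathcal E(\tilde u)\le\mathcal E(u)+\rho_n^{N-2s}Q(U_n),\qquad\|\tilde u\|^2=\|u\|^2+\rho_n^NQ'(U_n)\ge\tfrac12\|u\|^2,$$
with $Q'$ a fixed bounded form. The lower bound holds because $\tilde u=u$ outside a small ball.

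By (12) and the min–max principle, $\lambda_j(\Omega_n')\le\lambda_j(\Omega)+o(\rho_n^N)$ for all $j\le k$. This contradicts (1). Hence $g(R)\le CR^{2\gamma}a^{N-2s}$, and letting $|B_a|\downarrow m(R)$ proves (13).

### Step 5. The hole is nearly isolated

Let $R\ge4$, $|x|\le R$, and $n$ be large. The mean of the trace of $V_n$ on $B_{2R}(x)\supset B_R$ is at least $cR^{-\gamma}$. By (10) and (11), its mean on $B_4(x)$ is at least $cR^{-2\gamma}$. So (7) gives
$$|H_n\cap B_4(x)|\le CR^{4\gamma}\int_{\mathbb B_4(x)}|\nabla V_n|^2d\mu.$$
Summing over a cover of $B_R$ with bounded overlap,
$$m(R)\le CR^{4\gamma}e(2R).\tag{14}$$

For dyadic $L\ge2$, the gradient bound for Neumann solutions gives
$$e(R)\le2g(LR)+CL^{-(N+2-2s)}e(LR).$$
Fix $L$ so that the last coefficient is at most $(2L^N)^{-1}$. Since $e(R)\le\delta^2R^N$, iteration yields
$$e(R)\le2\sum_{j\ge0}(2L^N)^{-j}g(L^{j+1}R).\tag{15}$$

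If $m\equiv0$, then (13) and (15) give $e(1)=0$, which is false. So $m(R)>0$ for large $R$.

Suppose $e(R)=O(R^q)$ with $0\le q\le N$. Then (13)–(15) give $e(R)=O(R^{q'})$ with $q'=6\gamma+(1-\theta)q\le N$. Starting from $q=N$, these exponents converge to $6\gamma/\theta$. Hence
$$e(R)=O(R^{7\gamma/\theta}),\qquad m(R)=O(R^{11\gamma/\theta}).$$
By the choice of $\gamma$, the product $e\,m$ cannot grow by a factor $1+\varepsilon_0$ at every large doubling. Both factors are nondecreasing, so some $R$ satisfies
$$m(R)>0,\qquad m(2R)\le(1+\varepsilon_0)m(R),\qquad e(2R)\le(1+\varepsilon_0)e(R).$$
For this $R$, (8) gives
$$\limsup_nQ_R(V_n)<0,\qquad\liminf_n\frac{d^2}{d\tau^2}\Big|_0|\Phi^R_\tau(H_n\cap B_{2R})|>0.\tag{16}$$

### Step 6. Counting bad points

Suppose there are $p=k(k+1)+2$ distinct bad points. For the $i$-th one, take $y_n^i,\rho_n^i,R_i$ as above. For large $n$ the half-balls $\mathbb B_{2R_i\rho_n^i}(y_n^i)$ are disjoint. For $\tau\in\mathbb R^p$, let $\Phi_\tau$ act on the $i$-th half-ball as the rescaled $\Phi^{R_i}_{\tau_i}$, and as the identity elsewhere.

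Consider the volume $|\Phi_\tau(\Omega)|$ and the two quadratic forms on $E_k$
$$u\mapsto\int|\nabla(U\circ\Phi_\tau^{-1})|^2d\mu,\qquad u\mapsto\|u\circ\Phi_\tau^{-1}\|^2.$$
They are smooth in $\tau$, and their mixed derivatives vanish. Together they have $k(k+1)+1<p$ scalar components. So there is $\xi=\xi(n)\ne0$ along which all their first derivatives vanish at $\tau=0$.

Put $\Sigma=\sum_i\xi_i^2(\rho_n^i)^N$. Note that $u\circ\Phi_\tau^{-1}\in H_0^s(\Phi_\tau(\Omega))$. By (16), (12) and the min–max principle, as $\varepsilon\downarrow0$,
$$|\Phi_{\varepsilon\xi}(\Omega)|\le|\Omega|-c\,\Sigma\varepsilon^2+O_n(\varepsilon^3),$$
$$\lambda_j(\Phi_{\varepsilon\xi}(\Omega))\le\lambda_j(\Omega)+\omega_n\Sigma\varepsilon^2+O_n(\varepsilon^3)\qquad(j\le k).$$
Here $c>0$ is independent of $n$, and $\omega_n\to0$. Taking $n$ large and then $\varepsilon$ small contradicts (1). This proves Proposition 6, and Theorem 2. ∎

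## 6. Proof of Theorem 3

Write $S_m(\boldsymbol\Omega)=\sum_{j\le m}\lambda_j(\boldsymbol\Omega)$.

**Lemma 8 (pieces attract).** Let $P_1,\dots,P_p$, $p\ge2$, be bounded sets of positive measure at positive mutual distances. Let $D=\bigcup P_i$ and $\boldsymbol P=(P_i)$. Then $S_m(D)<S_m(\boldsymbol P)$ for every $m$.

*Proof.* Choose the first $m$ eigenfunctions $v_j$ of $\boldsymbol P$, each supported in one piece, with $v_1\ge0$ supported in $P_1$, say. They are orthonormal and lie in $H_0^s(D)$. Ky Fan's principle gives $S_m(D)\le\sum\mathcal E(v_j)=S_m(\boldsymbol P)$. Equality forces their span to be invariant under $A_D$, and then $|A_Dv_1|\le Cw_{P_2}$ on $P_2$.

But $A_Dv_1=-K*v_1\le-c<0$ on $P_2$. So $w_{P_2}$ would be bounded below on $P_2$ by a positive constant. Let $r$ be minimal with $|P_2\setminus B_r|=0$. Comparison with slightly larger balls gives $w_{P_2}\le C(r^2-|x|^2)_+^s$, a contradiction. ∎

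Call a configuration *$S$-minimal* if no configuration of smaller volume has all of $S_1,\dots,S_k$ at most as large. As in Theorem 2(a), (C) provides an $S$-minimal minimizer of $F$ of unit volume.

Every $S$-minimal configuration is $k$-minimal, so it has finitely many bounded pieces. By Lemma 8 and scaling, it has exactly one. Thus (P) is attained. Now let $\Omega$ be any $S$-minimal set of unit measure.

*Regularity of $u_1$.* Let $B_r$ be any ball with $r\le1$. For some $m$, we have $(1+|B_r|)^\theta S_m(\Omega\cup B_r)\ge S_m(\Omega)$. Every eigenvalue decreases when the ball is added, so $\lambda'=\lambda_1(\Omega\cup B_r)$ satisfies $\lambda_1(\Omega)-\lambda'\le Cr^N$.

The form $\mathcal E-\lambda'\|\cdot\|^2$ is nonnegative on $H_0^s(\Omega\cup B_r)$, and is at most $Cr^N$ at $u_1$. Cauchy–Schwarz for this form, together with the boundedness of $u_1$, gives for $u=u_1$
$$|\mathcal E(u,\phi)|\le Cr^{N/2}\mathcal E(\phi)^{1/2}\qquad\text{for all }\phi\in H_0^s(B_r).\tag{17}$$

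Any bounded $u\in H^s$ satisfying (17) on all such balls lies in $C^{0,s}(\mathbb R^N)$. To see this, let $\psi$ be a Schwartz function with Fourier support in an annulus. Then $\phi=(-\Delta)^{-s}\psi$ is Schwartz. Split it as $\sum\phi_l$, with each $\phi_l$ supported in a unit ball and $\sum\mathcal E(\phi_l)^{1/2}<\infty$. By (17) and scaling,
$$\big|\big(r^{-N}\psi(\cdot/r)*u\big)(x)\big|=r^{2s-N}\big|\mathcal E\big(u,\phi((x-\cdot)/r)\big)\big|\le Cr^s.$$
This is the Littlewood–Paley characterization of $C^{0,s}$.

*Openness.* The following barrier is of the kind used in proofs of intrinsic ultracontractivity. Take a ball $B$ on which $u_1\ge c>0$. Since $\Omega$ is bounded, there is $0\le\zeta\in C_c^\infty(B)$ with $K*\zeta\ge1$ on $\Omega\setminus B$. For large $C$, the function $\phi=(w_\Omega+\zeta-Cu_1)^+\in H_0^s(\Omega)$ vanishes on $B$. Therefore
$$\mathcal E(\phi)\le\mathcal E(w_\Omega+\zeta-Cu_1,\phi)=\int(1-K*\zeta-C\lambda_1u_1)\phi\le0.$$
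So $w_\Omega\le Cu_1$, and $\Omega=\{u_1>0\}$ is open.

*The other eigenfunctions.* For any $j$, both functions $v=Cu_1\pm u_j$ are now nonnegative when $C$ is large. Let $0\le\phi\in H^s_0(B_r)$ and $f=(\phi-v/\varepsilon)^+$. Then $\phi-f=\min(\phi,v/\varepsilon)\in H_0^s(\Omega)$, and
$$\mathcal E(v,f)\le\varepsilon(\mathcal E(\phi,f)-\mathcal E(f))\le\varepsilon\mathcal E(\phi)/4.$$
Letting $\varepsilon\to0$ gives $\mathcal E(v,\phi)\le\|A_\Omega v\|_\infty\int\phi$. Using both signs, $u_j$ satisfies (17) for $\phi\ge0$. Splitting $\phi=\phi^+-\phi^-$ gives it for all $\phi$. Thus $u_j\in C^{0,s}$.

*Diameter.* Let $\Omega_n$ be $S$-minimal sets of unit measure. Their first $k$ eigenvalues are bounded by Section 4. The limit $\boldsymbol\Omega$ from Theorem 1 has unit volume and is $S$-minimal. Otherwise some configuration of unit volume would have $S_m<\lim S_m(\Omega_n)$ for all $m\le k$, contradicting the minimality of $\Omega_n$.

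So $\boldsymbol\Omega$ is one bounded set, and $\Omega_n-y_n^1$ converges to it in measure. By (5), the diameters stay bounded along this subsequence. This proves the uniform bound.

*The strict case.* Every minimizing configuration is $S$-minimal, by scaling. Apply Theorem 1 to a minimizing sequence. The limit is nonempty, since by strictness a sequence with $\lambda_1\to\infty$ is not minimizing. As in Theorem 2(a), its value is at most the minimum. By strictness it has unit volume, so it is a minimizer and has one piece. Convergence in measure follows. ∎

## 7. Proof of Theorem 4

Put $\Lambda=2^\theta\ell$. Let $|\Omega|=1$. By Faber–Krahn and convexity,
$$\mathcal E(\phi_1)+\mathcal E(\phi_2)\ge2\Lambda\quad\text{for unit }\phi_1,\phi_2\in H_0^s(\Omega)\text{ with }\phi_1\phi_2=0.\tag{18}$$

We first quantify the argument of [BP]. The function $u_2$ changes sign. Otherwise orthogonality would force $u_1u_2=0$, and then $\mathcal E(u_1,u_2)\ne0$. Put
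$$\phi_\pm=\frac{u_2^\pm}{\|u_2^\pm\|},\qquad p=\frac{\|u_2^-\|}{\|u_2^+\|},\qquad b=\iint\phi_+(x)\phi_-(y)K(x-y)>0.$$
Testing the equation gives $\mathcal E(\phi_\pm)=\lambda_2-bp^{\pm1}$. So $\mathcal E$ restricted to $\operatorname{span}(\phi_+,\phi_-)$ has eigenvalues $\lambda_2$ and $\lambda_2-b(p+1/p)$. With (18), this yields
$$\lambda_2-\lambda_1\ge2b,\qquad\lambda_2\ge\Lambda+b>\Lambda.\tag{19}$$

**Lemma 9.** If $|\Omega_n|=1$ and $\lambda_2(\Omega_n)\to\Lambda$, then $\lambda_1+\lambda_2\ge2\Lambda-o(\lambda_2-\lambda_1)$ along $\Omega_n$.

*Proof.* It suffices to argue along subsequences, so apply Theorem 1. By (19) and Faber–Krahn, the limit has exactly two pieces. Each has measure $1/2$, first eigenvalue $\Lambda$, and a larger second eigenvalue.

Hence each $T^i$ has simple top eigenvalue $1/\Lambda$, with a unit eigenvector $f^i$, and $\lim\lambda_3(\Omega_n)>\Lambda$. The functions $\tau_n^if^i$ are asymptotically orthonormal approximate eigenvectors of $R_{\Omega_n}$. So $E_2$ has an orthonormal basis $\psi_1,\psi_2$ with $\|\psi_i-\tau_n^if^i\|\to0$.

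Let $d=|y_n^1-y_n^2|$ and $Y_a=\{x:\min_i|x-y_n^i|\ge ad\}$. Then $|\Omega_n\cap Y_{1/10}|\to0$. The unit functions $\phi_\pm$ are bounded in some $L^q$ with $q>2$. By Hölder's inequality, their integrals over the complement of $Y_{1/10}$ are bounded below. So (19) gives
$$\lambda_2-\lambda_1\ge c\,d^{-N-2s}.\tag{20}$$

Fix $\frac1{10}\le a<a'<a''\le\frac15$. Let $\eta$ be a $C/d$-Lipschitz cutoff equal to $1$ on $Y_{a''}$ and $0$ outside $Y_{a'}$. For $u=u_1,u_2$, the function $\eta u$ is nonzero on a set of measure $o(1)$. So Faber–Krahn and (2) give, for large $n$,
$$\int_{Y_{a''}}u^2\le\Gamma_\eta(u)\le Cd^{-2s}\int_{Y_a}u^2+Cd^{-N-2s}.$$
The last term bounds the pairs not both in $Y_a$, which contribute only when $|x-y|\ge(a'-a)d$. Finitely many iterations give $\int_{Y_{1/5}}u^2\le Cd^{-N-2s}$.

Let $\chi_i$ be a $C/d$-Lipschitz cutoff equal to $1$ on $B_{d/4}(y_n^i)$ and $0$ outside $B_{d/2}(y_n^i)$. In $\Gamma_{\chi_i}(\psi_i)$, pairs with both points in $Y_{1/5}$ contribute $O(d^{-N-4s})$. Every other contributing pair has $|x-y|\ge d/20$, and has one point outside $B_{d/4}(y_n^i)$. Outside that ball $\psi_i$ has $L^1$ norm $o(1)$. Thus $\Gamma_{\chi_i}(\psi_i)=o(d^{-N-2s})$.

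Let $(a_{ij})$ be the matrix of $A_{\Omega_n}$ in the basis $\psi_1,\psi_2$. Its trace is $\lambda_1+\lambda_2$, and $|a_{12}|\le\lambda_2-\lambda_1$. By (2) and (20),
$$\mathcal E(\chi_i\psi_i)-a_{ii}\|\chi_i\psi_i\|^2=a_{12}\int\chi_i^2\psi_1\psi_2+\Gamma_{\chi_i}(\psi_i)=o(\lambda_2-\lambda_1).$$
Since $\|\chi_i\psi_i\|\to1$, (18) finishes the proof. ∎

Define
$$\varrho=\sup_{|\Omega|=1}\frac{\Lambda-\lambda_1(\Omega)}{\lambda_2(\Omega)-\Lambda},\qquad t_*=\frac1{1+\varrho}.$$
Lemma 8, applied to two equal balls, gives $\varrho>1$. By Lemma 9, the quotient has upper limit at most $1$ when $\lambda_2\to\Lambda$. So along a maximizing sequence for $\varrho$, both numerator and denominator stay between positive constants. In particular $\varrho<\infty$ and $0<t_*<\frac12$.

Now $F-\Lambda=(1-t)(\lambda_2-\Lambda)-t(\Lambda-\lambda_1)$. For $t\le t_*$ the infimum is therefore $\Lambda$, and two equal receding balls give dichotomy. For $t<t_*$ every set has $F>\Lambda$, so there is no solution.

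Let $t\ge t_*$. We claim that a minimizing configuration with $\lambda_1<\Lambda$ has one piece.

- For $t\ge\frac12$, the function $F$ is strictly sum-monotone, so Section 6 applies.
- For $t<\frac12$, the configuration is $2$-minimal by scaling. If it had two pieces, each would carry one eigenvalue. Faber–Krahn would give $\lambda_2-\Lambda\ge\Lambda-\lambda_1>0$, hence $F>\Lambda$. This is impossible.

For $t=t_*$, apply Theorem 1 to a maximizing sequence for $\varrho$. The limit has $F\le\Lambda$ and $\lambda_1<\Lambda$. By scaling it has unit volume, and by the claim it is an optimal set.

For $t>t_*$, the infimum is less than $\Lambda$. The limit of any minimizing sequence is a minimizing configuration of unit volume with $\lambda_1\le F<\Lambda$, so it is an optimal set. After translation, the subsequence converges to it in measure. This excludes dichotomy. ∎

## 8. Proof of Corollary 5

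The configuration of $k$ equal balls has $\lambda_k=\ell k^\theta$. By Weyl's law [BG], a single ball of unit measure has $\lambda_k\sim(2\pi)^{2s}(k/|B_1|)^\theta$. The single ball is therefore better for all large $k$ if
$$\lambda_1(B_1)^{1/2s}>2\,\Gamma(N/2+1)^{2/N}.$$

As $s\to1$, the left side tends to $j_{0,1}>2.4$ for $N=2$ and to $\pi$ for $N=3$ [BPS]. The right side is $2$ for $N=2$ and less than $2.5$ for $N=3$.

For $N\ge3$, Herbst's inequality [H] states that
$$\mathcal E(u)\ge4^s\frac{\Gamma((N+2s)/4)^2}{\Gamma((N-2s)/4)^2}\int\frac{u^2}{|x|^{2s}}.$$
So the left side is at least $2\exp\big((\Gamma'/\Gamma)(\frac{N-2}4)\big)\sim N/2$, for every $s$. The right side is asymptotic to $N/e$.

Let $k$ be the least index for which equal balls are not optimal. Then $k\ge3$ by Faber–Krahn and (19). We use the splitting argument of Wolf and Keller. Suppose the minimizer from Theorem 2 had several pieces $P_i$, carrying $k_i<k$ eigenvalues with $\sum k_i=k$. Then $\lambda_k\ge\ell(k_i/|P_i|)^\theta$ for every $i$, so $\lambda_k\ge\ell k^\theta$. This contradicts the choice of $k$. The minimizer is therefore a single bounded open set. ∎
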